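# Short Leashes Everywhere: On Locally Correct Fréchet Matchings in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching of two curves is *locally correct* if each of its parts attains the Fréchet distance of the two subcurves that it matches. Buchin, Buchin, Meulemans and Speckmann introduced this notion in 2012. They computed such a matching in $O(n^2)$ time in the discrete case and in $O(n^3\log n)$ time in the continuous case, and asked whether this gap can be reduced. We close it up to logarithmic factors. For polygonal curves with $n$ and $m$ edges in any fixed dimension, we compute a locally correct matching in $O(nm\log^2(nm))$ time. For time series the bound improves to $O(nm\log(nm))$. The algorithms are deterministic, exact, and need no general position assumption. Following recent work on time series under translation and scaling, we reduce the continuous problem to reachability in a grid and sweep over all length scales with only a quadratic number of updates.

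## 1 Introduction

The Fréchet distance of two curves is the length of the shortest leash that lets a person and a dog traverse one curve each without backtracking. The joint traversal is called a *matching*. In morphing, trajectory analysis and the alignment of time series, the matching is often the desired output, because it tells us which parts of the curves correspond.

The distance itself is well understood. For curves with $n$ edges, Alt and Godau [1] compute it in $O(n^2\log n)$ time, and later work shaved logarithmic factors [7, 10, 12]. A strongly subquadratic algorithm would give one for Orthogonal Vectors, even for curves on the line [4, 9]. The *discrete* Fréchet distance, which matches only vertices, takes $O(n^2)$ time [15]. For more demanding tasks the continuous version is often much slower than the discrete one. A common cause is the cubic number of *monotonicity events*, each determined by an edge of one curve and two vertices of the other.

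**Locally correct matchings.** A matching that attains the Fréchet distance is constrained only at its worst moment. A single outlier permits a long leash everywhere else, so the matching may pair unrelated features. Buchin, Buchin, Meulemans and Speckmann [8] therefore require every part of the matching to be optimal for the subcurves that it matches. They call such a matching *locally correct* and prove that one always exists.

**Related work.** The algorithm of [8] computes the Fréchet distance, splits the curves at events that realize it, and recurses. The splits can be unbalanced, and the running time is $O(n^3\log n)$. The same paper solves the discrete problem in $O(n^2)$ time and asks whether the gap can be reduced. Rote [20] defines lexicographic Fréchet matchings, a refinement based on speed limits, and computes them in $O(n^3\log n)$ time for curves in general position. Har-Peled, Raichel and Robson [16] compute locally optimal matchings for a variant that permits some backtracking, and restore monotonicity by refining the curves. Their method is fast in practice, but it does not give a subcubic worst-case bound for the exact problem. The recent subquadratic approximation algorithms [13, 17, 18] control only the maximum leash length. To our knowledge, no subcubic algorithm for locally correct matchings was known, even in one dimension.

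Our starting point is the work of Blank, Conradi, Driemel, Kolbe, Nusser and Richter [2] on time series under translation and scaling. Using signatures [14] and coupled visiting orders [3], they express the continuous decision problem as reachability in a grid. They show that the grid changes only $O(n^2)$ times while one curve is translated or scaled, and they process these changes with a dynamic reachability structure [5].

### 1.1 Our Contributions

We answer the question of [8] in every dimension.

**Theorem 1.** *A locally correct matching of two polygonal curves with $n$ and $m$ edges in Euclidean space $\mathbb R^d$ can be computed deterministically in $O(nm(d+\log^2(nm)))$ time.*

**Theorem 2.** *For $d=1$, a locally correct matching can be computed deterministically in $O(nm\log(nm))$ time.*

A locally correct matching reveals the Fréchet distance. For $n=m$, a polynomial improvement of either theorem would thus carry over to Orthogonal Vectors [4, 9]. We do not claim that the logarithmic factors are optimal, and we do not treat Rote's lexicographic matchings.

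### 1.2 Technical Overview

We follow the plan of [2]: discretize, then sweep with few updates. The swept parameter is now the leash length. Signatures are not available for $d\ge2$, so the plan needs new ingredients.

1. We describe a matching by the cells of the parameter space that it visits. All continuous constraints are absorbed into *costs* of straight runs of cells. For time series, this cost measures the failure of the $2\delta$-monotonicity that underlies signatures.
2. We repeatedly take a most expensive run that is still needed. If it can be avoided, we *forbid* it. Otherwise we *pin* the matching there. Pinning plays the role of splitting in [8], but no earlier work is discarded.
3. We keep track of the places where a matching can still turn. Every forbidden run eliminates one of them. Hence only $O(nm)$ of the cubically many events are ever visited.

**A note on dynamic reachability.** Our updates depend on the outcome of earlier ones, so the offline structure of [5] does not apply. However, the updates only remove options. We can therefore prune dead ends, as in decremental reachability for acyclic graphs [19].

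## 2 Preliminaries

Let $P:[0,n]\to\mathbb R^d$ and $Q:[0,m]\to\mathbb R^d$ be polygonal curves with vertices at the integers, and put $f(x,y)=\|P(x)-Q(y)\|$. We order pairs coordinatewise. A path in $[0,n]\times[0,m]$ is *monotone* if both coordinates are non-decreasing. A *matching* is a monotone path from $(0,0)$ to $(n,m)$. For $u\le v$, let $d_F(u,v)$ be the minimum, over monotone paths from $u$ to $v$, of the maximum of $f$ on the path. This is the Fréchet distance of the corresponding subcurves.

**Definition 3 (locally correct [8]).** A matching $\pi$ is *locally correct* if, for all points $u\le v$ of $\pi$, the maximum of $f$ on the part of $\pi$ from $u$ to $v$ equals $d_F(u,v)$.

We work on the real RAM with square roots.

**Degenerate configurations.** We contract edges of length zero. They can be reinserted by letting the other curve wait. If one curve is a single point, every matching is locally correct. If $n=m=1$, the diagonal is locally correct because $f$ is convex. So we assume that all edges have positive length and that $N:=n+m-2\ge1$. All other degeneracies are allowed.

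### 2.1 Routes and Walks

The *cell* $(i,j)$ is the square $[i-1,i]\times[j-1,j]$. The function $f$ is convex on each cell. A *strip* is a row or a column of cells. A *door* is the common side of two adjacent cells, and it belongs to the strip containing both. The doors from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$ have *rank* $i+j-1$. The doors of a strip are ordered by rank.

We parametrize each door $D$ by $t\in[0,1]$ in increasing direction, and write $f_D(t)$ for the value of $f$ there. This is the distance from a vertex of one curve to a point moving along an edge of the other. Hence
$$f_D(t)^2=L^2(t-c_D)^2+h_D^2, \tag{1}$$
where $h_D\ge 0$, and $L>0$ is the length of the edge that defines the strip. We use (1) to extend $f_D$ to $\mathbb R$. It is strictly decreasing before $c_D$ and strictly increasing after $c_D$.

A *run* $[D,D']$ consists of the doors of one strip from $D$ to $D'$, where $D\le D'$. Its *end cells* are the cell before $D$ and the cell after $D'$.

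**Definition 4 (route and walk).** A *route* is a sequence of cells $C_0=(1,1),C_1,\dots,C_N=(n,m)$ in which each step increases one coordinate by one. Its $k$-th door $D_k$ has rank $k$. A *walk* is a route with points $z_k\in D_k$ such that
$$(0,0)=z_0\le z_1\le\dots\le z_N\le z_{N+1}=(n,m).$$
Its *value* at $D_k$ is $f(z_k)$, and its matching is the polyline $z_0z_1\cdots z_{N+1}$.

The doors of a route within one strip are consecutive. So a route contains the run $[D,D']$ if and only if it passes $D$ and $D'$, and also if and only if it visits both end cells. When a route changes direction, the inequality between the two points involved holds automatically. Thus points on the doors of a route form a walk if and only if their parameters are non-decreasing along each strip.

**Definition 5 (improvable).** A walk $W$ is *improvable* if there are $1\le a\le b\le N$ and a walk $W'$ such that

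1. $W'$ has the same doors and points as $W$ at all ranks outside $[a,b]$, and
2. $\max_{a\le k\le b}f(z'_k)<\max_{a\le k\le b}f(z_k)$.

**Lemma 6.** *If a walk is not improvable, then its matching is locally correct.*

*Proof.* Suppose that the matching $\pi$ of $W$ is not locally correct. Then there are points $u\le v$ of $\pi$ and a monotone path $\sigma$ from $u$ to $v$ on which $f<\lambda$, where $\lambda$ is the maximum of $f$ on $\pi$ between $u$ and $v$. Write this part of $\pi$ as $u\,z_a\cdots z_b\,v$, with $u\in C_{a-1}$ and $v\in C_b$. By convexity, $\lambda$ is attained at a vertex of this polyline. Since $f(u),f(v)<\lambda$, we have $a\le b$ and $\lambda=\max_{a\le k\le b}f(z_k)$.

Let $C_{a-1}=(i,j)$ and $C_b=(i',j')$. Mark the first point of $\sigma$ on each of the lines $x=i,\dots,i'-1$ and $y=j,\dots,j'-1$. Sort these $b-a+1$ marks along $\sigma$, breaking ties arbitrarily. Starting in $C_{a-1}$, step right for each mark of the first kind and up for each mark of the second kind. This leads to $C_b$.

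Each mark lies on the door of its step. Indeed, suppose that we step right in row $j''$. Then $\sigma$ has reached height $j''-1$, by an earlier mark or because $u\in C_{a-1}$. It has not exceeded height $j''$, by a later mark or because $v\in C_b$. Upward steps are symmetric.

The marks are monotone, lie between $u\ge z_{a-1}$ and $v\le z_{b+1}$, and have values below $\lambda$. Substituting them for $z_a,\dots,z_b$ shows that $W$ is improvable. ∎

## 3 The Static Problem

We first describe the state of the algorithm at a fixed moment. It consists of pinned doors, forbidden runs and live turns.

### 3.1 Pins and Run Costs

For doors $D\le D'$ of one strip and a closed interval $I$, define
$$w_I(D,D')=\min\{\max(f_D(t),f_{D'}(t')) : t,t'\in I,\ t\le t'\}.$$
In particular, $w_I(D,D)$ is the minimum of $f_D$ on $I$. For $I=[0,1]$, these are the classical critical values of [1].

Some doors are *pinned*, each at a fixed parameter. The pinned parameters are non-decreasing along each strip. A walk *respects the pins* if it passes every pinned door at its pinned parameter.

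A *piece* is a maximal run of unpinned doors. Its *window* is $[\alpha,\beta]$, where $\alpha$ and $\beta$ are the parameters of the pinned doors just before and after it. If these doors do not exist, we use $0$ and $1$, respectively.

**Definition 7 (cost).** A *pair* consists of doors $D\le D'$ in a common piece. Its *weight* is $w_I(D,D')$, where $I$ is the window of the piece. The *cost* of a run is the largest weight of a pair in it, or $-\infty$ if all of its doors are pinned. The cost of a route is the largest cost of a run that it contains.

The cost of a run is monotone under inclusion.

**Lemma 8.** *Let $\Pi$ be a route that passes all pinned doors. Among the walks on $\Pi$ that respect the pins, the minimum of the largest value at an unpinned door equals the cost of $\Pi$.*

*Proof.* In such a walk the parameters are non-decreasing along each strip. So the parameter of an unpinned door lies in its window. For every pair on $\Pi$, one of the two values is therefore at least the weight of the pair.

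Conversely, let $\lambda$ be the cost of $\Pi$. For an unpinned door $D$ of $\Pi$, let $J_D$ be the set of parameters $t$ in its window with $f_D(t)\le\lambda$. This is a non-empty closed interval, and every pair $(D,D')$ on $\Pi$ satisfies $\min J_D\le\max J_{D'}$. Assign to $D'$ the largest of the numbers $\min J_D$ over all pairs $(D,D')$ on $\Pi$. This parameter lies in $J_{D'}$. Together with the pins, the assigned parameters are non-decreasing along each strip. ∎

**Definition 9 (tight).** A pair $(D,D')$ with window $I$ and weight $\lambda$ is *tight* if there is a $t^*\in I$ with $f_D(t^*)=f_{D'}(t^*)=\lambda$ such that, for all $t\le t'$ in $I$,
$$f_D(t)\le\lambda\ \text{ and }\ f_{D'}(t')\le\lambda\quad\Longrightarrow\quad t=t'=t^*.$$

Thus, if a walk respects the pins and passes both doors of a tight pair with values at most $\lambda$, then it passes both at $t^*$, and both values equal $\lambda$.

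**Lemma 10.** *For every pair $(D,D')$, one of $(D,D)$, $(D',D')$ and $(D,D')$ is tight and has the same weight as $(D,D')$. This pair, its weight and its parameter $t^*$ can be found in $O(1)$ time from the coefficients in (1).*

*Proof.* Let $\mu$ and $\mu'$ be the unique minimizers of $f_D$ and $f_{D'}$ on the window $I$. By uniqueness, $(D,D)$ and $(D',D')$ are tight. Their weights are at most that of $(D,D')$, so we may assume that both are strictly smaller.

Then $\mu'<\mu$, as otherwise $t=\mu$ and $t'=\mu'$ would be feasible. Also $f_D(\mu')>f_{D'}(\mu')$, as otherwise $t=t'=\mu'$ would give $w_I(D,D')\le w_I(D',D')$. Symmetrically, $f_{D'}(\mu)>f_D(\mu)$. Hence the two functions take a common value $\lambda$ at some $t^*\in(\mu',\mu)$.

Within $I$, we have $f_D(t)>\lambda$ for $t<t^*$ and $f_{D'}(t')>\lambda$ for $t'>t^*$. Every choice $t\le t'$ other than $t=t'=t^*$ falls under one of these two cases. So $(D,D')$ has weight $\lambda$ and is tight. Finally, $t^*$ is the root of the affine function $f_D^2-f_{D'}^2$. ∎

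### 3.2 Turns and Certificates

Some runs are *forbidden*. A route is *valid* if it contains no forbidden run. We represent the valid routes by the places where they change direction.

Every cell has two *turns*. One is an *opener* in the row of the cell and a *closer* in its column. The other is an opener in the column and a closer in the row. The turns of cell $(1,1)$ act only as openers, and those of cell $(n,m)$ act only as closers.

Within a strip, we order openers and closers by their cells, with the closer first within each cell. An opener and a later closer thus delimit a non-empty run. The maximal runs $R_1,\dots,R_p$ of a route alternate between rows and columns. They determine the turns $\tau_0,\dots,\tau_p$ of the route, where $\tau_{k-1}$ opens $R_k$ and $\tau_k$ closes it.

Initially, all turns are *live*.

**Definition 11 (certificate).** The *certificate* of a live opener is the run from it to the next live closer in its strip. The certificate of a live closer is the run to it from the previous live opener. A certificate is *broken* if the required turn does not exist or if the run contains a forbidden run. *Pruning* deletes turns that have a broken certificate until there are none.

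In what follows, a forbidden run stays forbidden, and turns are deleted only by pruning.

**Lemma 12.** *(i) All turns of a valid route are live.*

*(ii) Suppose that no certificate is broken and that all certificates have cost at most $\lambda$. Then every live turn belongs to a valid route of cost at most $\lambda$.*

*Proof.* (i) A route that is valid now was valid at all earlier times. As long as all its turns are live, their certificates exist and are contained in its maximal runs. These certificates are not broken, so none of its turns can be the first to be deleted.

(ii) From a live turn outside cell $(n,m)$, follow its certificate as an opener to a live closer. Unless this closer lies in cell $(n,m)$, it is an opener in the perpendicular strip, and we continue. Each step advances by at least one cell, so we reach $(n,m)$. In the same way, we follow certificates backwards from the initial turn to $(1,1)$. The result is a route whose maximal runs are certificates. It is valid and has cost at most $\lambda$. ∎

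Call a run *avoidable* if some live turn lies in a cell that is incomparable with one of the two end cells of the run.

**Lemma 13.** *Assume the hypothesis of Lemma 12(ii). If a run $R$ is avoidable, then some valid route of cost at most $\lambda$ does not contain $R$. Otherwise, every valid route contains $R$.*

*Proof.* The cells of a route are pairwise comparable. So if $R$ is avoidable, the route that Lemma 12(ii) provides for the witnessing turn misses an end cell of $R$.

Now let $R$ be not avoidable, let $\Pi$ be a valid route, and let $C$ be an end cell of $R$. By Lemma 12(i), the cells of all turns of $\Pi$ are comparable with $C$. These cells increase from $(1,1)$ to $(n,m)$, so $C$ lies between two consecutive ones. Those two lie in a common strip, and hence $\Pi$ visits $C$. Thus $\Pi$ visits both end cells and contains $R$. ∎

## 4 Locally Correct Matchings in $\mathbb R^d$

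We first state the sweep and bound its number of events. We then prove that its output is locally correct, and finally implement each event in polylogarithmic time.

### 4.1 The $O(nm)$ Events

The algorithm starts with no pinned doors and no forbidden runs. It repeats the following round.

1. Prune.
2. Let $K$ be a certificate of maximum cost $\lambda$. If $\lambda=-\infty$, stop.
3. Find a tight pair $(D,D')$ of weight $\lambda$ in $K$, using Lemma 10. Let $R=[D,D']$.
4. If $R$ is avoidable, forbid $R$. Otherwise, pin $D$ and $D'$ at the parameter $t^*$ of the pair.

Since $t^*$ lies in the window, the pinned parameters remain non-decreasing along each strip. We write $\lambda_r$ and $R_r$ for the cost and the run chosen in round $r$. Let $\delta_r$ be the minimum cost of a valid route at the start of round $r$. The numbers $\lambda_r$ need not decrease, because pruning can lengthen certificates. The length scale that the sweep lowers is $\delta_r$.

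**Lemma 14.** *At all times there is a valid route, and every valid route passes all pinned doors. In every round $r$ that does not stop, $\delta_{r+1}\le\delta_r\le\lambda_r$. If the round pins, then $\delta_r=\lambda_r$.*

*Proof.* The first statement holds initially. Assume that it holds at the start of round $r$. By Lemma 12(i), some turns survive pruning, and Lemma 12(ii) gives $\delta_r\le\lambda_r$. Every route that contains $R_r$ has cost at least $\lambda_r$.

Suppose that the round forbids $R_r$. This changes no costs. If $\delta_r<\lambda_r$, then a cheapest valid route does not contain $R_r$, so it stays valid. If $\delta_r=\lambda_r$, then Lemma 13 gives a route of cost at most $\delta_r$ that stays valid. In both cases a valid route remains and $\delta_{r+1}\le\delta_r$.

Suppose that the round pins. By Lemma 13, every valid route contains $R_r$. So every valid route passes the new pins, and $\delta_r=\lambda_r$. By Lemma 8, some valid route carries a walk that respects the old pins and has values at most $\lambda_r$ at all doors that were unpinned. By tightness, this walk also respects the new pins. Lemma 8, applied with the new pins, gives $\delta_{r+1}\le\lambda_r=\delta_r$. ∎

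**Corollary 15.** *The algorithm stops after $O(nm)$ rounds. At that point, the pinned doors and their points form a walk $W$ whose route is valid.*

*Proof.* Forbidding $R_r$ breaks the certificate $K$, so the next pruning deletes at least one of the $2nm$ turns. Every other round, except the last, pins a new door. All pinned doors lie on a common route, so there are at most $N$ such rounds.

When the algorithm stops, Lemma 12(ii) gives a valid route of cost $-\infty$. All of its doors are pinned, and it passes all pinned doors. The pinned parameters are non-decreasing along each strip, so they define a walk. ∎

### 4.2 Local Correctness

The next proof makes no assumption on how the algorithm breaks ties.

**Lemma 16.** *The walk $W$ is not improvable.*

*Proof.* A door pinned in round $r'$ receives the value $\lambda_{r'}=\delta_{r'}$. Since the numbers $\delta_r$ are non-increasing, we have:

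$(*)$ If a door of $W$ is unpinned at the start of round $s$, then the value of $W$ there is at most $\delta_s$.

Suppose that $W'$ improves $W$ on the ranks $[a,b]$. Let $r$ be the first round that pins a door whose rank lies in $[a,b]$. By $(*)$, the values of $W$ at these ranks are at most $\delta_r$. Hence the values of $W'$ at these ranks are smaller than $\delta_r$.

*Claim.* If $s\le r$ and $W'$ contains $R_s=[D,D']$, then the ranks of both $D$ and $D'$ lie outside $[a,b]$.

All doors pinned before round $s$ have ranks outside $[a,b]$, where $W'$ agrees with $W$. So $W'$ respects the pins present at the start of round $s$. Consider either of the doors $D$ and $D'$, which are unpinned at that time.

- If its rank lies in $[a,b]$, the value of $W'$ there is smaller than $\delta_r\le\delta_s\le\lambda_s$.
- Otherwise $W$ passes the same door at the same point. By $(*)$, the value is at most $\delta_s\le\lambda_s$.

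So both values are at most $\lambda_s$. By tightness, both equal $\lambda_s$. This excludes the first case and proves the claim.

Now let $s<r$ be a round that forbids $R_s$. If $W'$ contained $R_s$, then by the claim $W$ would pass its first and last door, and so would contain it. This contradicts Corollary 15. Hence the route of $W'$ is valid at the start of round $r$.

Round $r$ pins, so $W'$ contains $R_r$ by Lemma 13. By the choice of $r$, the first or last door of $R_r$ has its rank in $[a,b]$. This contradicts the claim. ∎

### 4.3 Computing Run Costs

A *run query* specifies a run $R$ and an interval $I=[\alpha,\beta]$. It asks for the maximum of $w_I(D,D')$ over all doors $D\le D'$ of $R$, together with two doors that attain it.

We answer these queries with envelopes along a strip. Such envelopes were used in [6] to compute the Fréchet distance itself. We also use fractional cascading [11] in the following form. Suppose that sorted lists of total size $M$ are stored at the nodes of a binary tree. After $O(M)$ preprocessing time, a number can be located in all lists of a connected subtree with $p$ nodes in $O(p+\log M)$ time.

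**Lemma 17.** *A strip with $s$ doors can be preprocessed in $O(s(d+\log^2 (nm)))$ time so that run queries take $O(\log^2(nm))$ time.*

*Proof.* Number the doors $1,\dots,s$, and compute the coefficients in (1) in $O(sd)$ time. For $\lambda\ge h_k$, the set $\{t\in\mathbb R:f_k(t)\le\lambda\}$ is the interval with endpoints
$$\ell_k(\lambda)=c_k-\tfrac1L\sqrt{\lambda^2-h_k^2},\qquad \rho_k(\lambda)=c_k+\tfrac1L\sqrt{\lambda^2-h_k^2}.$$
The answer to a query is at most $\lambda$ if and only if all doors $k\le k'$ of $R$ satisfy
$$\lambda\ge h_k,\qquad \ell_k(\lambda)\le\beta,\qquad \rho_k(\lambda)\ge\alpha,\qquad \ell_k(\lambda)\le\rho_{k'}(\lambda). \tag{2}$$
A violation of one of the first three conditions shows that $w_I(k,k)>\lambda$. A violation of the last shows that $w_I(k,k')>\lambda$.

*Preprocessing.* Build a balanced binary tree on the doors. Each node $v$ stores:

- the maximum $\gamma_v$ of $w_{\mathbb R}(k,k')$ over its doors $k\le k'$, with two doors that attain it;
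- the envelopes $\ell_v=\max_k\ell_k$ and $\rho_v=\min_k\rho_k$ of its doors, on the domain $[\gamma_v,\infty)$.

If $\ell_k(\lambda)=\ell_{k'}(\lambda)=t$, then $f_k(t)=f_{k'}(t)=\lambda$. As $f_k^2-f_{k'}^2$ is affine, two of the functions $\ell_k$ either coincide or meet at most once. The same holds for the functions $\rho_k$. So each envelope of a node has at most as many arcs as the node has doors. It is obtained from the envelopes of the children by a linear merge.

A leaf $k$ has $\gamma_k=h_k$. If $v$ has left child $u$ and right child $u'$, then $\gamma_v$ is the smallest $\lambda\ge\max(\gamma_u,\gamma_{u'})$ with $\ell_u(\lambda)\le\rho_{u'}(\lambda)$. Since $\ell_u$ decreases and $\rho_{u'}$ increases, a linear scan finds this value and two doors that attain it.

The tree therefore takes $O(s\log s)$ time and space. We apply fractional cascading to the breakpoints of the envelopes. We also sort all $O(s\log s)$ breakpoints into one list.

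*Query.* Split $R$ into the door sets of nodes $v_1,\dots,v_p$, in order, with $p=O(\log s)$. Together with their ancestors, these nodes form a connected subtree of size $O(\log s)$. Let $\gamma=\max_i\gamma_{v_i}$. The answer $\lambda^*$ is at least $\gamma$, because $w_I\ge w_{\mathbb R}$. For $\lambda\ge\gamma$, condition (2) is equivalent to
$$\ell_{v_i}(\lambda)\le\beta\ \text{ and }\ \rho_{v_i}(\lambda)\ge\alpha\ \text{ for all } i,\qquad \ell_{v_i}(\lambda)\le\rho_{v_j}(\lambda)\ \text{ for all } i<j.$$
We can test this in $O(\log s)$ time, using fractional cascading and prefix maxima.

If the test succeeds at $\gamma$, then $\lambda^*=\gamma$, and the two doors stored with $\gamma$ attain it. Otherwise, binary search in the sorted list finds $\lambda^-$ and $\lambda^+$, possibly infinite, with $\gamma\le\lambda^-<\lambda^*\le\lambda^+$ and no breakpoint strictly between them. This takes $O(\log^2s)$ time.

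Between $\lambda^-$ and $\lambda^+$, each of the $2p$ envelopes is given by a single door. Let $A$ be the set of these doors. For every $\lambda\in(\lambda^-,\lambda^*)$ the test fails, and the violated inequality involves only doors of $A$. Hence $\lambda^*$ is the maximum of $w_I(k,k')$ over all $k\le k'$ in $A$. We evaluate these $O(\log^2 s)$ weights as in Lemma 10. ∎

### 4.4 Solving the Matching Problem

Deleting one turn can change many certificates. The next lemma shows that it suffices to maintain a few of them.

**Lemma 18.** *The algorithm of Section 4.1 can be implemented with $O(nm)$ run queries and $O(nm\log(nm))$ additional time, given the coefficients in (1).*

*Proof.* We maintain four structures.

*Costs.* For each strip, we keep its pieces in a balanced search tree. Each piece stores its cost and a heaviest pair, and the tree stores subtree maxima. A run meets at most two pieces without containing them. So its cost and a heaviest pair can be found with two run queries and $O(\log(nm))$ further time. Pinning replaces one piece by at most three, which takes $O(1)$ run queries.

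*Forbidden runs.* For each door, we store the earliest last door of a forbidden run that starts there. A run $[D,D']$ contains a forbidden run if and only if the minimum of these entries over $[D,D']$ is at most $D'$. A range-minimum tree per strip supports updates and tests in $O(\log(nm))$ time.

*Avoidability.* For each column, we maintain the lowest and the highest row that contain a live turn. A live turn is incomparable with the cell $(i,j)$ if and only if some column before $i$ has a live turn above row $j$, or some column after $i$ has one below row $j$. Prefix maxima and suffix minima over the columns decide this in $O(\log(nm))$ time.

*Certificates.* For each strip, we keep the live openers and the live closers in two search trees. Their joint order splits into maximal blocks of openers and of closers. We *watch* the certificate of the first opener in each opener block, and that of the last closer in each closer block. Within a block, either no certificate exists, or the watched one contains all the others. So if any certificate is broken, then a watched one is broken. Otherwise, a watched certificate has maximum cost.

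We keep the watched certificates in a priority queue, keyed by cost, with key $+\infty$ if broken. This implements steps 1 and 2. It remains to count the changes to the queue.

- **A turn is deleted.** In each of its two strips, this affects only its own block and the two neighbouring blocks. So $O(1)$ watched certificates change, and $O(1)$ predecessor and successor searches find them.
- **A run is forbidden.** The watched certificates of the opener blocks of a strip have pairwise disjoint sets of doors. The same holds for the closer blocks. So at most two watched certificates contain the run, and we find them by searching with its first door.
- **The first and last door of a run $R$ are pinned.** Costs change only in the strip of $R$. By Lemmas 12 and 13, every live turn belongs to a valid route that contains $R$. Hence all live openers of this strip precede $R$, and all its live closers follow $R$. The strip thus has only two watched certificates, and we recompute their costs.

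There are $O(nm)$ initial certificates and at most $2nm$ deletions. By Corollary 15, there are $O(nm)$ rounds. Each of these takes $O(1)$ run queries and $O(\log(nm))$ further time. ∎

The strips have $O(nm)$ doors in total. By Lemmas 17 and 18, we compute $W$ in $O(nm(d+\log^2(nm)))$ time. By Lemmas 6 and 16, its matching is locally correct. This proves:

**Theorem 1.** *A locally correct matching of two polygonal curves with $n$ and $m$ edges in Euclidean space $\mathbb R^d$ can be computed deterministically in $O(nm(d+\log^2(nm)))$ time.*

## 5 Locally Correct Matchings in 1D

For time series, run costs have a closed form.

**Lemma 19.** *For $d=1$, a strip with $s$ doors can be preprocessed in $O(s)$ time so that run queries take $O(\log(nm))$ time.*

*Proof.* Every vertex lies on the line through every edge, so $h_k=0$. Hence $\ell_k(\lambda)=c_k-\lambda/L$ and $\rho_k(\lambda)=c_k+\lambda/L$. By (2), the answer to a query is
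$$L\cdot\max\Big\{\max_k c_k-\beta,\ \ \alpha-\min_k c_k,\ \ \tfrac12\max_{k\le k'}(c_k-c_{k'})\Big\},$$
where $k$ and $k'$ range over the doors of the run.

In a balanced binary tree, let each node store the maximum of the $c_k$, their minimum, and the largest drop $c_k-c_{k'}$ with $k\le k'$, each with doors that attain it. For two adjacent runs, these data combine in constant time. The largest drop of the union is the largest of the two individual drops and the difference between the left maximum and the right minimum. A query combines $O(\log s)$ nodes. ∎

After multiplication by $L$, the third term of the formula is at most $\delta$ exactly when the vertices of the run never move backwards by more than $2\delta$ relative to the direction of the edge. This is the $2\delta$-monotonicity that holds between consecutive signature vertices in [2, 14].

Using Lemma 19 in place of Lemma 17, we obtain:

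**Theorem 2.** *For $d=1$, a locally correct matching can be computed deterministically in $O(nm\log(nm))$ time.*

## References

1. H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.
2. L. Blank, J. Conradi, A. Driemel, B. Kolbe, A. Nusser and M. Richter. Transforming dogs on the line: On the Fréchet distance under translation or scaling in 1D. arXiv:2501.12821, 2025.
3. L. Blank and A. Driemel. A faster algorithm for the Fréchet distance in 1D for the imbalanced case. ESA 2024.
4. K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. FOCS 2014.
5. K. Bringmann, M. Künnemann and A. Nusser. Discrete Fréchet distance under translation: Conditional hardness and an improved algorithm. *ACM Trans. Algorithms* 17(3), 2021.
6. K. Buchin, M. Buchin, R. van Leusden, W. Meulemans and W. Mulzer. Computing the Fréchet distance with a retractable leash. *Discrete Comput. Geom.* 56, 2016.
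7. K. Buchin, M. Buchin, W. Meulemans and W. Mulzer. Four Soviets walk the dog: Improved bounds for computing the Fréchet distance. *Discrete Comput. Geom.* 58, 2017.
8. K. Buchin, M. Buchin, W. Meulemans and B. Speckmann. Locally correct Fréchet matchings. *Comput. Geom.* 76, 2019. Preliminary version in ESA 2012.
9. K. Buchin, T. Ophelders and B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. SODA 2019.
10. T. M. Chan and I. M. Hair. Shaving two logs for discrete and continuous Fréchet distance. arXiv:2610.16360, 2026.
11. B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1, 1986.
12. S.-W. Cheng and H. Huang. Fréchet distance in subquadratic time. SODA 2025.
13. S.-W. Cheng, H. Huang and S. Zhang. Constant approximation of Fréchet distance in strongly subquadratic time. STOC 2025.
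14. A. Driemel, A. Krivošija and C. Sohler. Clustering time series under the Fréchet distance. SODA 2016.
15. T. Eiter and H. Mannila. Computing discrete Fréchet distance. Technical report, TU Vienna, 1994.
16. S. Har-Peled, B. Raichel and E. W. Robson. The Fréchet distance unleashed: Approximating a dog with a frog. SoCG 2025.
17. T. van der Horst and T. Ophelders. A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893, 2026.
18. H. Huang, Z. Wang and S. Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.
19. G. F. Italiano. Finding paths and deleting edges in directed acyclic graphs. *Inf. Process. Lett.* 28, 1988.
20. G. Rote. Lexicographic Fréchet matchings. EuroCG 2014.
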